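\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\hv}{\bm{h}}
\newcommand{\xv}{\bm{x}}
\newcommand{\Hm}{\bm{H}}
\newcommand{\tp}{{\scriptscriptstyle\top}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\LDoF}{\mathrm{LDoF}}
\newcommand{\defeq}{\triangleq}
\newcommand{\eop}{\hfill$\blacksquare$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

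\begin{document}

\title{On the Linear Degrees of Freedom of the Two-Antenna Four-User Broadcast Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the broadcast channel with two transmit antennas, four single-antenna users, and delayed channel state information at the transmitter. This is the first two-antenna case whose degrees of freedom were left open by Maddah-Ali and Tse. We show that its linear sum degrees of freedom are exactly $4/(\frac{463}{171}+\frac{\pi}{6}-\ln 2)=1.5760\ldots$, a transcendental number. The scheme compresses the users' residual demands along an infinite sequence of four-subspace systems. The converse applies to all linear schemes of any block length, but not to nonlinear codes.
\end{abstract}

\section{Introduction}

A base station usually serves more users than it has antennas, and the channel reports of these users may be outdated by the time they arrive. Both constraints are present in the MISO broadcast channel with two transmit antennas, $K$ single-antenna users, and delayed channel state information at the transmitter (CSIT). In slot $t$, user $k$ observes
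\begin{align}
  y_{k,t} = \hv_{k,t}^\tp \xv_t + z_{k,t},
\end{align}
where $\hv_{k,t}\in\CC^2$ is its channel vector, $\xv_t\in\CC^2$ is a power-constrained input, and $z_{k,t}$ is Gaussian noise. Maddah-Ali and Tse (MAT) \cite{MAT} proved that the sum degrees of freedom (DoF) equal $K/(1+\frac12+\cdots+\frac1K)$ when the transmitter has at least $K$ antennas and the users' channels are i.i.d. For two antennas they obtained the upper bound $2K/(K+1)$, which they showed to be achievable for $K\le3$. For $K=4$, their theorems place the DoF between $3/2$ and $8/5$, and a combination of their two constructions gives $48/31$. To our knowledge, the exact value has not been determined, even for linear schemes. These schemes include those of \cite{MAT}. Their limits under delayed CSIT are known for the X channel \cite{LAS} and for the three-user broadcast channel with hybrid CSIT \cite{LTA}, where the answers are simple fractions.

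In this paper we determine the linear DoF for $K=4$. Each step of our scheme broadcasts mixed signals and then passes on a compressed description of what the users still lack, a pattern used for two users in \cite{MAT,KYGY}. Here the description is a system of four subspaces, one wanted by each user, as in linear computation broadcast \cite{SJ}. Such systems were classified by Gelfand and Ponomarev \cite{GP}, and the classification has recently been applied to distributed linear computation \cite{Sun}. The optimal scheme runs through an infinite family of them, which is why a series appears in the answer. The converse sorts the slots by which users already know the transmitted forms, as in \cite{LAS}. Its new ingredient is a potential that counts the singular chains \cite{BSTW} of one matrix pencil per user.

After stating the model, we describe the steps of the scheme. We then compute the DoF they achieve and prove that no linear scheme does better. An example writes out one step in coordinates, and the algebraic proofs are collected in the Appendix.

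All vector spaces are complex. We write $V^2=V\oplus V$ and $(x)^+=\max\{x,0\}$, and $V[\lambda]$ denotes the polynomials with coefficients in $V$. The words \emph{open} and \emph{generic} refer to the Zariski topology.

\section{System Model}

Let $\Hm_t$ be the $K\times2$ matrix with rows $\hv_{k,t}^\tp$.

\begin{assumption}[continuous fading]
The matrices $\Hm_t$ are i.i.d.\ over time and have a density on $\CC^{K\times2}$.
\end{assumption}

\begin{assumption}[delayed CSIT]
In slot $t$ the transmitter knows $\Hm_1,\ldots,\Hm_{t-1}$. Every user knows all the channel matrices when it decodes.
\end{assumption}

We use the notion of linear scheme of \cite{LAS}, written in terms of linear forms.

\begin{definition}[linear scheme]
User $k$ has $m_k$ information symbols. Let $W_k$ be the space of linear forms in these symbols, and $W\defeq\bigoplus_k W_k$. A linear scheme of length $\ell$ selects, for $t=1,\ldots,\ell$, a pair of forms $\xv_t\in W^2$ as a measurable function of $\Hm_1,\ldots,\Hm_{t-1}$. User $k$ receives the form $y_{k,t}=\hv_{k,t}^\tp\xv_t\in W$, and $U_k$ denotes the span of the forms it has received. The scheme is \emph{decodable} if, almost surely, $W_k\subseteq U_k$ for all $k$ after $\ell$ slots.
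\end{definition}

The noise is omitted from now on. After power normalization, a decodable scheme amplifies the noise by an almost surely finite factor that does not depend on the SNR. With an outer code, it therefore gives user $k$ a pre-log of $m_k/\ell$.

\section{Proposed Scheme}

Let $K=4$. We first recall the end of the MAT scheme and restate it in terms that allow more general intermediate messages.

\subsection{Higher-Order Symbols Revisited}

Suppose that, for each $k$, two symbols are wanted by all users except $k$. In \cite{MAT}, each pair is sent in one slot, and user $k$ overhears a form $y_k$ in the pair it does not want. Three more slots broadcast $y_1-y_2$, $y_2-y_3$ and $y_3-y_4$. Every user then knows $y_1,\ldots,y_4$, and so has two independent equations for each pair it wants. The first four slots have replaced one set of demands by an easier one.

\begin{definition}[task]
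A \emph{task} $\tN$ consists of finite-dimensional spaces $\tN_0,\ldots,\tN_4$ and linear maps $\tN_k\to\tN_0$, $k=1,\ldots,4$. The transmitter holds the forms in $\tN_0$, and user $k$ wants those in the image $\overline{\tN}_k$ of $\tN_k$. A \emph{morphism} $g:\tX\to\tN$ is a family of linear maps $g_i:\tX_i\to\tN_i$ commuting with these maps.
\end{definition}

Thus a task is a representation of the four-subspace quiver. We write $\dim\tN=(\dim\tN_0;\dim\tN_1,\ldots,\dim\tN_4)$. Direct sums are written additively, so that $a\tN$ means $a$ copies of $\tN$.

\begin{definition}[reduction]
We write $\tN\xrightarrow{x}\tX$ if forms from $\tN_0$ can be sent causally in $x$ slots so that, almost surely, there is a linear map $g_0:\tX_0\to\tN_0$, measurable in the channels of these slots, with
\[
  \overline{\tN}_k\subseteq U_k+g_0(\overline{\tX}_k),\qquad k=1,\ldots,4 .
\]
\end{definition}

Reductions can be added. They can also be composed, since the transmitter knows $g_0$ after the $x$ slots. A reduction with rational coefficients stands for a positive integer multiple of it. A task is delivered once it has been reduced to $0$.

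Let $\tP$ be the task of one private symbol per user. We also use the indecomposable tasks $\tT_{i,k}$, $i\ge0$, and $\tL_n$, $n\ge1$, determined by
\begin{subequations}
\begin{align}
  \dim\tT_{2n,1}&=(2n;\,n+1,n,n,n),\\
  \dim\tT_{2n+1,1}&=(2n+1;\,n,n+1,n+1,n+1),\\
  \dim\tL_n&=(4n+3;\,2n+2,\ldots,2n+2).
\end{align}
\end{subequations}
Here $\tT_{i,k}$ is $\tT_{i,1}$ with users $1$ and $k$ exchanged. The sum $\tT_i\defeq\sum_k\tT_{i,k}$ has dimension $(4i;2i+1,\ldots,2i+1)$. The task $\tT_0$ contains no nonzero form, and $\tT_{1,k}$ is a symbol wanted by all users except $k$. The MAT phases above therefore give
\begin{align}
  \tT_0\xrightarrow{0}0,\qquad 2\tT_1\xrightarrow{7}0. \label{eq:base}
\end{align}

\subsection{Compressing the Residual Demands}

All our other reductions have two phases.

\subsubsection*{Phase 1 - Broadcasting mixtures of all demands}
The transmitter sends $x$ fixed pairs of forms from $\tN_0$. Adjoin to $\tN_k$ one coordinate for each form received by user $k$. This gives a task $\tA$ with $\dim\tA=\dim\tN+(0;x,x,x,x)$.

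\subsubsection*{Phase 2 - Choosing a smaller task}
Once it knows the channels, the transmitter selects a morphism $\tX\to\tA$ such that the image of $\tX_k$ and the $x$ received coordinates together span $\tA_k$, for each $k$. It then remains to deliver $\tX$.

The next lemma says that each user may spend its received forms on summands of $\tA$ of its own choice, and that a single morphism then serves all four users. A task is \emph{rigid} if $\Ext(\tN,\tN)=0$. It is \emph{preinjective} if all its indecomposable summands have positive defect, where the defect is
\[
  \partial\tN\defeq\sum_{k=1}^4\dim\tN_k-2\dim\tN_0 .
\]

\begin{lemma}\label{lem:compress}
For $j$ in a finite set, let $\tN^j$ be rigid and let $\tA^j$ be rigid and preinjective, with $\dim\tA^j=\dim\tN^j+(0;x_j,x_j,x_j,x_j)$. Let $\tX$ be a task. Suppose that for each user $k$ there are decompositions $\tA^j=\tC^j+\tD^j$ with $\dim\tD^j_k\le x_j$, and a morphism $g:\tX\to\sum_j\tC^j$ with $g_k$ surjective. Then $\sum_j\tN^j$ reduces to $\tX$ in $\sum_jx_j$ slots.
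\end{lemma}

\begin{lemma}\label{lem:moves}
For every $n\ge1$,
\begin{subequations}
\begin{align}
 &2n(4n+1)\tP\xrightarrow{(2n+1)(4n+1)}2n\tT_{2n},\label{eq:P}\\
 &4n\tT_{2n}\xrightarrow{4}(4n-3)\tT_{2n-2}+6\tT_{2n-1}\nonumber\\
 &\hspace{22mm}+\tfrac{n-1}{n}\tT_{2n}+\tfrac{1}{2n(n+1)}\tL_n,\label{eq:E}\\
 &(4n+2)\tT_{2n+1}\xrightarrow{4}(4n-1)\tT_{2n-1}+6\tT_{2n}\nonumber\\
 &\hspace{22mm}+\tfrac{n-1}{n}\tT_{2n+1}+\tfrac{3}{2n(n+1)}\tL_n,\label{eq:O}\\
 &4n\tT_{2n}+2\tT_{2n+1}\xrightarrow{4+1/n}(4n-3)\tT_{2n-2}\nonumber\\
 &\hspace{22mm}+6\tT_{2n-1}+3\tT_{2n},\label{eq:M}\\
 &(4n+3)^2\tL_n\xrightarrow{2n+2}(2n+2)(4n+3)\tT_{2n+1}.\label{eq:L}
\end{align}
\end{subequations}
\end{lemma}

Both lemmas are proved in the Appendix. The scheme applies \eqref{eq:P} with $n$ large, lowers the index with the other four reductions, and ends with \eqref{eq:base}.

\section{Linear Degrees of Freedom}

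\begin{definition}[linear degrees of freedom]
$\LDoF(K)$ is the supremum of $\sum_km_k/\ell$ over all decodable linear schemes.
\end{definition}

Our result involves the constant
\[
  \kappa\defeq\frac{463}{171}+\frac\pi6-\ln2=2.53805\ldots
\]

\begin{theorem}\label{thm:main}
For the two-antenna broadcast channel with delayed CSIT,
\begin{align}
  \LDoF(4)=4/\kappa=1.5760\ldots
\end{align}
Moreover, for any $K\ge4$, every decodable linear scheme satisfies
\begin{align}
  \frac\kappa4\sum_{k\le4}m_k+\frac12\sum_{k>4}m_k\le\ell. \label{eq:outer}
\end{align}
\end{theorem}

Averaging \eqref{eq:outer} over the choice of the four users gives $\LDoF(K)\le2K/(K+1.076)$. Hence linear schemes miss the MAT bound for every $K\ge4$. By Baker's theorem \cite{Baker}, a nonzero linear combination of logarithms of algebraic numbers, with algebraic coefficients, is transcendental. So $\kappa$ is transcendental, and no scheme of finite length attains $\LDoF(4)$.

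Both halves of the proof charge a price, in slots, for each form that a user wants. The price is $1/4$ for a form shared by four users and $7/24$ for a form shared by three, in agreement with \eqref{eq:base}. The remaining prices are
\begin{align}
  p_1\defeq\frac6{19},\qquad p_{n+1}-p_n=\Delta_n\defeq\frac1{4n(4n+3)}.
\end{align}
The digamma value $\psi(3/4)-\psi(1)=\pi/2-3\ln2$ gives $\sum_{n\ge1}4\Delta_n=\frac49+\frac\pi6-\ln2$. Therefore $p_\infty\defeq\lim_np_n$ satisfies
\begin{align}
  \kappa=1+4p_\infty. \label{eq:kappa}
\end{align}
We prove achievability in the first two steps below and the converse in the last three.

\subsubsection{Cost of the reductions}
Define a linear function $\Phi$ on formal combinations of the $\tT_i$ and $\tL_n$ by $\Phi(\tT_0)=0$, $\Phi(\tT_1)=7/2$ and, for $n\ge1$,
\begin{align*}
  \Phi(\tT_{2n})&=4\bigl((n+1)p_{n+1}+3np_n\bigr),\\
  \Phi(\tT_{2n+1})&=4\bigl(3(n+1)p_{n+1}+np_n\bigr),\\
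  \Phi(\tL_n)&=8(n+1)p_{n+1}.
\end{align*}
Call $\tN\xrightarrow{x}\tX$ \emph{balanced} if $\Phi(\tN)-\Phi(\tX)=x$. Put $\gamma_n\defeq4n(4n+3)\Delta_n$, which equals $1$. Substitution shows that the decrease of $\Phi$ is
\begin{itemize}
\item $\gamma_n+3\gamma_{n-1}=4$ in \eqref{eq:E} for $n\ge2$;
\item $28p_2+48p_1-21=4$ in \eqref{eq:E} for $n=1$;
\item $3\gamma_n+\gamma_{n-1}=4$ in \eqref{eq:O} for $n\ge2$;
\item $\gamma_n/n=1/n$ more in \eqref{eq:M} than in \eqref{eq:E};
\item $(2n+2)\gamma_n=2n+2$ in \eqref{eq:L}.
\end{itemize}
Thus \eqref{eq:base} and \eqref{eq:E}--\eqref{eq:L} are balanced, except for \eqref{eq:O} with $n=1$, which we do not use.

\subsubsection{Combining the reductions}
Call $\tX$ \emph{good} if it is a finite sum $\sum_ju_j(\tN^j-\tX^j)$, where the $u_j\ge0$ are rational and each $\tN^j\to\tX^j$ is balanced. Scale such an identity so that it involves only integer reductions and integer $u_j$, and put $\tZ=\sum_ju_j\tN^j$. Reducing the summand $\tZ$ takes $\Phi(\tX)$ slots and turns $\tX+\tZ$ into $\tX+\sum_ju_j\tX^j=\tZ$. To deliver $q\tX$, we add a dummy copy of $\tZ$, repeat this operation $q$ times, and broadcast a basis of $\tZ_0$. This takes $q\Phi(\tX)+O(1)$ slots as $q\to\infty$.

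We claim that $a\tT_{2n}+b\tT_{2n+1}$ is good for all $n\ge1$ and all rational $0\le b\le2a$. Eliminate $\tL_n$ by \eqref{eq:L}, and put $\tY=(4n-3)\tT_{2n-2}+6\tT_{2n-1}$. The differences $\tN^j-\tX^j$ for \eqref{eq:E}, \eqref{eq:M} and \eqref{eq:O} become
\begin{subequations}
\begin{align}
 &\bigl(4n-1+\tfrac1n\bigr)\tT_{2n}-\tfrac1{n(4n+3)}\tT_{2n+1}-\tY,\label{eq:dE}\\
 &(4n-3)\tT_{2n}+2\tT_{2n+1}-\tY,\label{eq:dM}\\
 &{-6}\tT_{2n}+\bigl(4n+1+\tfrac4{4n+3}\bigr)\tT_{2n+1}\nonumber\\
 &\hspace{35mm}-(4n-1)\tT_{2n-1}.\label{eq:dO}
\end{align}
\end{subequations}
Suppose first that $(4n-3)b\le2a$, as is always the case for $n=1$. Subtracting a nonnegative combination of \eqref{eq:dE} and \eqref{eq:dM} then leaves a nonnegative multiple of $\tY$. This is good by \eqref{eq:base} if $n=1$, and by induction if $n\ge2$, since then $6\le2(4n-3)$.

Otherwise $n\ge2$. For suitable $u,v\ge0$, subtracting $u$ times \eqref{eq:dM} and $v$ times \eqref{eq:dO} leaves
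\[
  (4n-3)u\,\tT_{2n-2}+\bigl(6u+(4n-1)v\bigr)\tT_{2n-1}.
\]
The condition $b\le2a$ implies $(4n+13)v\le(8n-8)u$. For $n\ge2$ we have $(4n-1)(8n-8)\le(8n-12)(4n+13)$, and hence $6u+(4n-1)v\le2(4n-3)u$. The remainder is again good by induction, which proves the claim.

In particular $\tT_{2n}$ is good. By \eqref{eq:P}, the number of slots per copy of $\tP$ can be brought arbitrarily close to
\[
  \frac{2n+1}{2n}+\frac{\Phi(\tT_{2n})}{4n+1}.
\]
This tends to $1+4p_\infty=\kappa$ as $n\to\infty$, so $\LDoF(4)\ge4/\kappa$.

\subsubsection{Prices in an arbitrary scheme}
Fix a decodable linear scheme with $K\ge4$. From here on, user indices range over $\{1,2,3,4\}$. At any given time, let $A_k\defeq W_k+U_k$ and $Y\defeq\bigcap_kA_k$. If $i<j<l$ are the three users other than $k$, define
\begin{align*}
  V_k&\defeq A_i\cap A_j\cap A_l,\qquad Z_k\defeq V_i+V_j+V_l,\\
  B_k&\defeq\{(a_i+a_l,\,a_j+a_l):a_i\in A_i,\,a_j\in A_j,\,a_l\in A_l\}.
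\end{align*}
The map defining $B_k\subseteq W^2$ has kernel isomorphic to $V_k$. With $v_k\defeq\dim V_k$, this gives
\begin{align}
  \dim B_k+v_k=\sum_{l\ne k}\dim A_l. \label{eq:dimB}
\end{align}
For $n\ge1$, let $\Sc_{k,n}$ be the space of polynomials $a\in A_k[\lambda]$ of degree less than $n$ such that
\begin{align}
  \bigl(a(\lambda),\lambda a(\lambda)\bigr)\in B_k\quad\text{for all }\lambda\in\CC. \label{eq:chain}
\end{align}
Let $s_{k,n}\defeq\dim\Sc_{k,n}$, and let $A_{k,n}$ be the span of the values of these polynomials. If a form $a$ lies in two of $A_i,A_j,A_l$, then $(a,0),(0,a)\in B_k$. Therefore
\begin{align}
  Y\subseteq Z_k\subseteq A_{k,1}\subseteq A_{k,2}\subseteq\cdots\subseteq A_k, \label{eq:flag}
\end{align}
and all these spaces grow with time.

Consider \eqref{eq:flag} just after slot $t$. We give $y_{k,t}$ the price $c_{k,t}=1/4$, $7/24$ or $p_n$ according as the first space containing it is $Y$, $Z_k$ or $A_{k,n}$. If it lies in no $A_{k,n}$, its price is $p_\infty$. With $\theta\defeq p_1-\frac7{24}=\frac{11}{456}$, we have
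\begin{align}
  p_\infty-c_{k,t}=\Bigl(\tfrac1{24}\mathbf 1_Y+\theta\mathbf 1_{Z_k}+\sum_{n\ge1}\Delta_n\mathbf 1_{A_{k,n}}\Bigr)(y_{k,t}). \label{eq:price}
\end{align}

Let $e_{k,t}\in\{0,1\}$ be the increase of $\dim A_k$ in slot $t$. At the end of the scheme $U_k=A_k$, so user $k$ has received $m_k+\sum_te_{k,t}$ independent forms. We sum \eqref{eq:price} over these forms. Since all prices are positive,
\begin{align}
  p_\infty m_k\le Q_k+\sum_{t=1}^\ell(c_{k,t}-p_\infty e_{k,t}), \label{eq:count}
\end{align}
where, with all spaces taken at time $\ell$,
\[
  Q_k\defeq\tfrac1{24}\dim Y+\theta\dim Z_k+\sum_{n\ge1}\Delta_n\dim A_{k,n}.
\]

\subsubsection{The potential}
Define
\[
  w_n\defeq\frac{\Delta_{n+1}}{4n+3}=n\Delta_n-(n+2)\Delta_{n+1}.
\]
Summation by parts, with $n^2\Delta_n\to1/16$, shows that for every integer $\nu\ge1$,
\begin{align}
  \nu\sum_{n\ge\nu}\Delta_n=\frac1{16}+\sum_{n\ge1}w_n(n+1-\nu)^+. \label{eq:abel}
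\end{align}
The cases $\nu=1,2$ yield
\begin{align}
  \sum_{n\ge1}nw_n=p_\infty-p_1-\tfrac1{16},\quad\sum_{n\ge1}(n+1)w_n=\tfrac1{112}. \label{eq:sums}
\end{align}
Let $\Psi_t$ be the value after slot $t$ of
\begin{multline}
  \Psi\defeq\sum_{k=1}^4\Bigl(\frac{\dim A_k+\dim B_k}{16}+3\theta v_k\\
  +\sum_{n\ge1}w_ns_{k,n}\Bigr)-\frac{\dim Y}{38}.
\end{multline}
The series converges because $s_{k,n}\le n\dim W$. Put $m\defeq\sum_{k\le4}m_k$. Initially the spaces $A_k=W_k$ are independent, so $Y$, $V_k$ and $\Sc_{k,n}$ vanish and $\Psi_0=m/4$. The final value is bounded in the Appendix as follows.

\begin{lemma}\label{lem:final}
Almost surely, $\sum_kQ_k\le\Psi_\ell-\frac12\dim W$.
\end{lemma}

Combining this with \eqref{eq:count}, we obtain
\begin{align}
  \bigl(p_\infty-\tfrac14\bigr)m+\tfrac12\dim W\le\sum_{t=1}^\ell G(t), \label{eq:total}
\end{align}
where $G(t)\defeq\Psi_t-\Psi_{t-1}+\sum_k(c_{k,t}-p_\infty e_{k,t})$. By \eqref{eq:kappa}, the left sides of \eqref{eq:total} and \eqref{eq:outer} are equal. It remains to prove that $G(t)\le1$ almost surely.

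\subsubsection{Gain of a single slot}
We condition on the past and drop the index $t$. A prime marks a quantity after the slot, and $\delta$ denotes its increase. Let $S$ be the span of the two transmitted forms. Almost surely, $e_k=0$ if and only if $S\subseteq A_k$, and any two of the $y_k$ span $S$. If $\dim S\le1$, each $y_k$ spans $S$.

Put $e\defeq\sum_ke_k$ and $r_k\defeq\delta\dim B_k$. By \eqref{eq:dimB}, $r_k+\delta v_k=e-e_k$. We have $G=\sum_kG_k-\frac1{38}\delta\dim Y$, where
\begin{multline}
  G_k\defeq c_k-p_\infty e_k+\frac{e_k+r_k}{16}+3\theta\,\delta v_k\\
  +\sum_{n\ge1}w_n\,\delta s_{k,n}. \label{eq:Gk}
\end{multline}
Map $a\in\Sc'_{k,n}$ to the coefficients of $a$ modulo $A_k$ and those of $(a,\lambda a)$ modulo $B_k$. The kernel is $\Sc_{k,n}$, so
\begin{align}
  \delta s_{k,n}\le ne_k+(n+1)r_k. \label{eq:ds}
\end{align}
Using \eqref{eq:sums} and $\frac1{14}<3\theta=\frac{11}{152}$, we get
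\begin{align}
  G_k&\le c_k-p_1e_k+\tfrac1{14}r_k+3\theta\,\delta v_k \label{eq:G1}\\
     &\le c_k-p_1e_k+\tfrac{11}{152}(e-e_k). \label{eq:G2}
\end{align}
Since $p_1=\frac{48}{152}$, summing \eqref{eq:G2} gives
\begin{align}
  G\le\sum_kc_k-\tfrac{15}{152}e-\tfrac4{152}\,\delta\dim Y. \label{eq:G3}
\end{align}

The next lemma, also proved in the Appendix, is the main consequence of the delay in the CSIT. A slot can create new solutions of \eqref{eq:chain} only if the form just received is itself cheap.

\begin{lemma}\label{lem:slot}
If $\dim S=2$, the following hold almost surely for each $k$.
\begin{enumerate}
\item[(a)] If $B_k\cap S^2\ne0$, then $y_k\in A'_{k,1}$.
\item[(b)] If $e_k=0$, then $y_k\in A'_{k,2}$.
\item[(c)] If $B_k\cap S^2=0$, then $r_k=3$ and $\delta v_k=0$. If also $e_k=1$, then $y_k\in A'_{k,n+1}$ for every $n$ with $\delta s_{k,n}>0$.
\end{enumerate}
\end{lemma}

If $\dim S\le1$ or $e=0$, then $S\subseteq Y'$. All four prices are then $1/4$, and $G\le1$ by \eqref{eq:G3}. For $\dim S=2$, four cases remain.

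\emph{Case $e=1$}, say $e_4=1$. Then $S\subseteq V_4$ and $y_4\in Y'\setminus Y$. By \eqref{eq:G3},
\[
  G\le3\cdot\tfrac7{24}+\tfrac14-\tfrac{19}{152}=1.
\]

\emph{Case $e=2$}, say $e_3=e_4=1$. The forms $y_3\in V'_4$ and $y_4\in V'_3$ span $S$, so $y_k\in Z'_k$ for all $k$. By \eqref{eq:G3}, $G\le\frac76-\frac{30}{152}<1$.

\emph{Case $e=3$}, say $e_1=0$. For $k\ne1$, the inclusion $S\subseteq A_1$ implies $B_k\cap S^2\ne0$. Hence $G_k\le\frac{22}{152}$ by (a) and \eqref{eq:G2}. If $B_1\cap S^2\ne0$, the same two statements give $G_1\le\frac{81}{152}$. If not, (b), (c) and \eqref{eq:G1} give $G_1\le p_2+\frac3{14}=\frac{86}{152}$. Thus $G\le(3\cdot22+86)/152=1$.

\emph{Case $e=4$}. If $B_k\cap S^2\ne0$, then $G_k\le\frac{33}{152}<\frac14$ by (a) and \eqref{eq:G2}. Otherwise, \eqref{eq:ds} gives $w_n\delta s_{k,n}\le\Delta_{n+1}$, and by (c) this term vanishes unless $y_k\in A'_{k,n+1}$. By \eqref{eq:price}, the series in \eqref{eq:Gk} is then at most $p_\infty-c_k$. Since $e_k+r_k=4$ and $\delta v_k=0$, we get $G_k\le\frac14$. Thus $G\le1$.

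This establishes \eqref{eq:outer} and completes the proof of Theorem~\ref{thm:main}. \eop

\section{Example: One Reduction in Coordinates}

The reductions were obtained by a genericity argument. We now write out the slot behind \eqref{eq:E} for $n=1$, which also explains the constant $6/19$.

Let $V=\CC^2$ with basis $\bm e_1,\bm e_2$, and take pairwise independent vectors $\bm g_2,\bm g_3,\bm g_4\in V$. In the task $4\tT_{2,1}$, the transmitter holds $V\otimes V\otimes V$. User~$1$ wants all of it, and user $l\in\{2,3,4\}$ wants $\bm g_l\otimes V\otimes V$. Put $\omega=\bm e_1\otimes\bm e_2-\bm e_2\otimes\bm e_1$.
\begin{itemize}
\item The antennas send $\omega\otimes\bm e_1$ and $\omega\otimes\bm e_2$, so that user $k$ receives $\omega\otimes\hv_k$.
\item For distinct $l,j\in\{2,3,4\}$, the form $\xi_{lj}=\bm g_j\otimes\bm g_l\otimes\hv_l$ is later delivered to users $1$, $l$ and $j$.
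\end{itemize}
The tensor $\omega$ is proportional to $\bm g_l\otimes\bm g_j-\bm g_j\otimes\bm g_l$. From $\xi_{lj}$ and its own observation, user $l$ therefore obtains $\bm g_l\otimes\bm g_j\otimes\hv_l$. Together with $\xi_{jl}$, this gives $\bm g_l\otimes\bm g_j\otimes V$ for both values of $j$, which is its whole demand. The six forms $\xi_{lj}$ are a basis modulo $\omega\otimes V$, so user~$1$ lacks a single form.

We began with eight demands of price $p_2$ and twelve of price $p_1$. After one slot there remain eighteen of price $7/24$ and one of price $p_2$. The step is balanced when
\[
  7p_2+12p_1=1+\tfrac{21}4 .
\]
With $p_2=p_1+\frac1{28}$, this is $p_1=\frac6{19}$.

\section{Conclusion}

We determined the linear sum DoF of the two-antenna four-user broadcast channel with delayed CSIT, and obtained a linear outer bound below the MAT bound for every larger number of users. The converse relies on the lattice of subspaces, and we have not extended it to arbitrary codes. For such codes and i.i.d.\ users, the sum DoF now lies between $4/\kappa$ and $8/5$. Whether nonlinear codes can exceed $4/\kappa$ remains open, as does the exact linear DoF for $K\ge5$.

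\appendix

\subsection{Facts on the Four-Subspace Quiver}

We use the following standard results \cite{GP,DR,CB}, where $\Ext$ means $\Ext^1$.
\begin{enumerate}
\item[F1.] If $\dim\tX=(a_i)$ and $\dim\tY=(b_i)$, then $\dim\Hom(\tX,\tY)-\dim\Ext(\tX,\tY)$ equals
\[
  \langle\tX,\tY\rangle\defeq\sum_{i=0}^4a_ib_i-b_0\sum_{k=1}^4a_k .
\]
The functor $\Ext(\tX,\cdot)$ preserves surjections.
\item[F2.] The tasks isomorphic to a given rigid task form a nonempty open subset of the space of all tasks on the same vector spaces.
\item[F3.] An indecomposable preinjective task is determined by its dimension. Those of defect $1$ are the $\tT_{i,k}$, and the others have dimensions $(2i+1;i+1,\ldots,i+1)$, $i\ge0$. A quotient of a preinjective task is preinjective.
\item[F4.] If $\tX$ and $\tY$ are indecomposable and preinjective, at most one of $\Hom(\tX,\tY)$ and $\Ext(\tX,\tY)$ is nonzero. If $\tR$ is indecomposable of defect $0$ and $\tY$ is preinjective, then $\Ext(\tR,\tY)=0$.
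\end{enumerate}
From F1 we compute $\langle\tL_n,\tL_n\rangle=1$ and
\begin{subequations}\label{eq:euler}
\begin{align}
 \langle\tT_{i,k},\tT_{j,l}\rangle&=\begin{cases}
   \frac{i-j}2+\mathbf 1_{k=l},& i-j\text{ even},\\
   \frac{i-j+1}2-\mathbf 1_{k=l},& i-j\text{ odd},\end{cases}\\
 \langle\tL_n,\tT_{j,l}\rangle&=2n+2-j,\\
 \langle\tT_{j,l},\tL_n\rangle&=j-2n-1.
\end{align}
\end{subequations}
By F4, a preinjective task is rigid if $\langle\cdot,\cdot\rangle\ge0$ on all ordered pairs of its indecomposable summands.

\subsection{Proof of Lemma~\ref{lem:compress}}

Let $\Omega$ be the set of $4\times2$ matrices with pairwise independent rows. For $\Hm\in\Omega$, let $\tR(\Hm)$ be the task $(\CC^2;\CC,\CC,\CC,\CC)$ whose $k$-th map sends $1$ to $\hv_k$. It is indecomposable of defect $0$. A morphism $f:\tR(\Hm)\to\tA$ is a pair $\xv\in\tA_0^2$ together with vectors $u_k(f)\in\tA_k$ that map to $\hv_k^\tp\xv$.

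We first show that, if $\tA$ is preinjective and $s\le\dim\tA_k$, then
\begin{enumerate}
\item[($*$)] for generic $\Hm_1,\ldots,\Hm_s$, there are $f_t:\tR(\Hm_t)\to\tA$ such that $u_k(f_1),\ldots,u_k(f_s)$ are independent.
\end{enumerate}
By F1 and F4, $\dim\Hom(\tR(\Hm),\tA)=\partial\tA$ for all $\Hm\in\Omega$. The pairs $(\Hm,f)$ therefore form a vector bundle over $\Omega$. Let $\tA^\circ\subseteq\tA$ be the sum of the images of all these morphisms. It is a quotient of a finite sum of tasks $\tR(\Hm^{(i)})$.

Choose $\Hm$ whose rows have a cross-ratio different from that of every $\Hm^{(i)}$. A morphism $\tR(\Hm)\to\tR(\Hm^{(i)})$ cannot be invertible on $\CC^2$. Nor can it have rank one, since its image would equal three distinct lines. So it is zero, and F1 gives $\Ext(\tR(\Hm),\tR(\Hm^{(i)}))=0$ and then $\Ext(\tR(\Hm),\tA^\circ)=0$. Consequently
\[
  \partial\tA^\circ=\dim\Hom(\tR(\Hm),\tA^\circ)=\partial\tA .
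\]
The preinjective task $\tA/\tA^\circ$ has defect $0$, so it is zero. Hence the vectors $u_k(f)$ span $\tA_k$, and $s$ of them can be chosen independent. Independence is an open condition on the $s$-th power of the bundle, and the projection to $\Omega^s$ is open. This proves ($*$).

Now put $\tA=\sum_j\tA^j$. Divide the slots into batches of sizes $x_j$, and let $j(t)$ be the batch of slot $t$. Fix generic matrices $\Hm_t$, and consider the vector space of tuples $(g,(f_t))$ with $g:\tX\to\tA$ and $f_t:\tR(\Hm_t)\to\tA^{j(t)}$. For each $k$ we impose two open conditions:
\begin{enumerate}
\item[(i)] the vectors $u_k(f_t)$ are independent;
\item[(ii)] together with $g_k(\tX_k)$, they span $\tA_k$.
\end{enumerate}
Condition (i) can be met by applying ($*$) to each $\tA^j$. Condition (ii) can be met by applying ($*$) to each $\tD^j$ and taking $g$ from the hypothesis. Finitely many nonempty open subsets of a vector space intersect, so one tuple meets all eight conditions. Fix it.

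Restriction to coordinate subspaces maps the space of tasks of dimension $\dim\tA^j$ onto the space of tasks of dimension $\dim\tN^j$. By F2, some subspaces of codimension $x_j$ in $\tA^j_1,\ldots,\tA^j_4$ therefore form, with $\tA^j_0$, a task isomorphic to $\tN^j$. Again by F2, generic subspaces do so. Generic subspaces are also complementary to the vectors $u_k(f_t)$ of batch $j$. Choose such subspaces and identify them with $\tN^j$. In slot $t$, the transmitter sends the pair $\xv_t$ given by $f_t$. These pairs are fixed in advance.

For actual channels $\tilde\Hm=(\tilde\Hm_t)$, let $\tA(\tilde\Hm)$ be the task produced by Phase~1. At $\tilde\Hm=(\Hm_t)$, its $j$-th batch is isomorphic to $\tA^j$ by construction. By F2, the same holds for all $j$ on a nonempty open set of $\tilde\Hm$. On this set $\Hom(\tX,\tA(\tilde\Hm))$ has constant dimension, so these spaces form a vector bundle. The spanning condition of Phase~2 is open on this bundle, and by (ii) it holds at one point. It can therefore be met for generic, hence almost all, $\tilde\Hm$. A local algebraic section of the bundle gives a measurable choice of the morphism. \eop

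\subsection{Proof of Lemma~\ref{lem:moves}}

We need two surjections. A nonzero morphism from a preinjective task to $\tT_{i,k}$ is onto, since otherwise its image and its cokernel would both have positive defect by F3.

For $l\ne l'$, \eqref{eq:euler} provides a morphism $\tL_n\to\tT_{2n+1,l}+\tT_{2n+1,l'}$ with both components nonzero. If it were not onto, its image would have defect $1$. It would then be some $\tT_{j,k}$, with $j\le2n+1$ by \eqref{eq:euler} and F4. This image maps onto both summands, so by dimension it would be isomorphic to both, which is impossible. Also, \eqref{eq:euler} shows that $\tT_{2n+1,l}$ maps onto $\tT_{2n,k}$ when $l\ne k$. Thus
\begin{align}
  \tL_n\twoheadrightarrow\tT_{2n+1,l}+\tT_{2n+1,l'},\qquad\tL_n\twoheadrightarrow2\tT_{2n,k}. \label{eq:surj}
\end{align}

We now apply Lemma~\ref{lem:compress}. All the tasks $\tN^j$ and $\tA^j$ below are rigid by \eqref{eq:euler} or, for multiples of $\tP$, because $\tP$ is projective. The dimension conditions follow by substitution.

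For \eqref{eq:P}, use one batch with $\tA=(4n+1)\tT_{2n}$ and $\tD=(2n+1)\tT_{2n}$. For \eqref{eq:L}, use one batch with $\tA=(2n+2)(4n+3)\tT_{2n+1}+\tL_n$ and $\tD=\tL_n$. In both cases $\tX=\tC$ and $g$ is the identity.

For \eqref{eq:E} and \eqref{eq:O}, let $i=2n$ and $i=2n+1$ respectively, and put $x=2n(n+1)$. Use four batches of $x$ slots, with $\tN^l=2ix\,\tT_{i,l}$ and
\[
  \tA^l=x\Bigl((2i-3)\tT_{i-2,l}+2\sum_{l'\ne l}\tT_{i-1,l'}+\tT_{i,l}\Bigr).
\]
For user $k$, let $\tD^l$ consist of $x/s$ copies of $\tT_{i,l}$, where $s=\dim(\tT_{i,l})_k\in\{n,n+1\}$. This leaves $2(n^2-1)$ copies if $s=n$, and two more if $s=n+1$. So $\sum_l\tC^l$ is the sum of
\[
  \tX'=(2i-3)x\,\tT_{i-2}+6x\,\tT_{i-1}+2(n^2-1)\tT_i
\]
and a remainder. The remainder is $2\tT_{2n,k}$ if $i=2n$, and $2\sum_{l\ne k}\tT_{2n+1,l}$ if $i=2n+1$. By \eqref{eq:surj}, it is a quotient of $\tL_n$ or of $3\tL_n$, respectively. Take $\tX=\tX'+\tL_n$ or $\tX=\tX'+3\tL_n$, and divide by $x$.

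For \eqref{eq:M}, take the four batches for $i=2n$ and add a fifth of $2(n+1)$ slots, with
\[
  \tN^5=2x\,\tT_{2n+1},\qquad\tA^5=2(n+1)(2n+1)\tT_{2n}.
\]
For user $k$, choose $\tD^5=2\tT_{2n,k}$, which offsets the remainder above. Then $\sum_j\tC^j\cong\tX'+\tA^5$ for every $k$. This task contains $3x$ copies of $\tT_{2n}$. Take it as $\tX$ and divide by $x$. \eop

\subsection{Proof of Lemma~\ref{lem:slot}}

Given the past, $(y_1,\ldots,y_4)$ has a density on $S^4$. Let $[\cdot,\cdot]$ be a determinant on $S$, and let $i<j<l$ be the users other than $k$. We have $B'_k=B_k+H$, where $H$ is spanned by $(y_i,0)$, $(0,y_j)$ and $(y_l,y_l)$. Almost surely these three vectors are independent, and $H$ is the kernel in $S^2$ of
\[
  \varphi(u,v)\defeq[u,y_i][y_l,y_j]-[v,y_j][y_l,y_i].
\]
For a fixed $(u,v)\ne0$, this is a nonzero polynomial in $(y_i,y_j,y_l)$, as one sees by setting $y_l=y_i$ or $y_l=y_j$. So $\varphi(u,v)\ne0$ almost surely. Furthermore,
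\[
  \chi(\lambda)\defeq\varphi(y_k,\lambda y_k)
\]
has degree one almost surely. Given $y_i,y_j,y_l$, its root $\lambda_0$ is an injective function of the direction of $y_k$, so its conditional law has no atoms.

(a) A fixed nonzero vector of $B_k\cap S^2$ is almost surely outside $H$. Then $S^2\subseteq B'_k$, and the constant polynomial $y_k$ lies in $\Sc'_{k,1}$.

(b) Here $S\subseteq A_k$. The polynomial $a(\lambda)=[y_l,y_j]\,y_i-\lambda[y_l,y_i]\,y_j$ satisfies $\varphi(a,\lambda a)=0$. So $a\in\Sc'_{k,2}$, and its values span $S$.

(c) Here $B'_k=B_k\oplus H$, so $r_k=3$, and $\delta v_k=0$ by \eqref{eq:dimB}. Extend $\varphi$ to $B_k\oplus S^2$ by zero on $B_k$, so that $B'_k=\ker\varphi$. Let $\tilde\Sc_n$ be the space of $a\in A_k[\lambda]$ of degree less than $n$ with $(a,\lambda a)\in B_k\oplus S^2$ for all $\lambda$. This space contains $\Sc_{k,n}$ and depends only on the past.

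Every element of $\Sc'_{k,n}$ has the form $a+qy_k$ with $a\in\tilde\Sc_n$ and $q\in\CC[\lambda]$. If $\tilde\Sc_n=\Sc_{k,n}$, applying $\varphi$ to \eqref{eq:chain} gives $q\chi=0$. Then $q=0$, and so $\delta s_{k,n}=0$.

Otherwise, choose $a\in\tilde\Sc_n\setminus\Sc_{k,n}$ as a function of the past, and put $\rho(\lambda)=\varphi(a,\lambda a)$. Some coefficient of $(a,\lambda a)$ has a nonzero component in $S^2$, so $\rho\ne0$ almost surely. Since $\rho$ does not involve $y_k$, we also have $\rho(\lambda_0)\ne0$ almost surely. The polynomial
\[
  b=\chi a-\rho\,y_k\in A'_k[\lambda]
\]
has degree at most $n$, and $\varphi(b,\lambda b)=\chi\rho-\rho\chi=0$. Thus $b\in\Sc'_{k,n+1}$. Its value at $\lambda_0$ is $-\rho(\lambda_0)y_k$, which shows that $y_k\in A'_{k,n+1}$. \eop

\subsection{Proof of Lemma~\ref{lem:final}}

All spaces are taken at time $\ell$. Consider the pencil
\[
  A_k\to W^2/B_k,\qquad a\mapsto(a,\lambda a).
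\]
Let $S$ be the span of the forms sent in some slot. If $\dim S\le1$, then $S^2\subseteq B_k$. If $\dim S=2$, then in the notation of the previous proof, $H\subseteq B_k$ and $(y_k,\lambda y_k)$ together span $S^2$ for every $\lambda\ne\lambda_0$. By decodability, the spaces $S$ of all slots span $W$. Hence the pencil is onto for all but finitely many $\lambda$, and its kernel over $\CC(\lambda)$ has dimension
\[
  b_k=\dim A_k+\dim B_k-2\dim W .
\]

This kernel has a minimal polynomial basis \cite{Forney}. That is, there are independent $a_1,\ldots,a_{b_k}\in A_k[\lambda]$, of degrees $\nu_i-1$, such that the polynomial solutions of degree less than $n$ are exactly the sums $\sum_iq_ia_i$ with $q_i\in\CC[\lambda]$ and $\deg q_i\le n-\nu_i$. Therefore
\[
  s_{k,n}=\sum_i(n+1-\nu_i)^+,\qquad\dim A_{k,n}\le\sum_{i:\,\nu_i\le n}\nu_i .
\]
Summing \eqref{eq:abel} over the $\nu_i$ gives
\[
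  \sum_{n\ge1}\Delta_n\dim A_{k,n}\le\frac{b_k}{16}+\sum_{n\ge1}w_ns_{k,n}.
\]
Each $V_l$ contains $Y$, so $\dim Z_k\le\sum_{l\ne k}v_l-2\dim Y$. Insert both bounds in $Q_k$ and sum over $k$. The coefficient of $\dim Y$ is $\frac16-8\theta=-\frac1{38}$, and the result is $\sum_kQ_k\le\Psi_\ell-\frac12\dim W$. \eop

\end{document}
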